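\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The commutant of the Bergman backward shift]{Hypercyclicity and orbital limit points in the commutant of the Bergman backward shift}
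\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourdon and Shapiro asked which operators that commute with the backward shift $B$ on the Bergman space are hypercyclic. They reduced the problem to the operators $\phi(B)$, where $\phi$ is a multiplier of the Dirichlet space that maps the unit disk into itself. We give a complete answer. From the boundary level sets of $|\phi|$ we compute a sequence of numbers $\Lambda_n(\phi)$, and we show that $\phi(B)$ is hypercyclic if and only if this sequence is unbounded, and mixing if and only if it tends to infinity. If $\phi$ is continuous on the closed disk, then $\phi(B)$ has an orbit with a non-zero limit point if and only if the sequence does not tend to zero. Thus the zero-one law of Chan and Seceleanu fails in this commutant, even for smooth symbols, and among continuous self-maps we determine exactly when it does. In contrast, we show that the law holds for analytic functions of the backward shift on $\ell^p$, $p>2$, and on $c_0$, which answers a question of Bonilla, Cardeccia, Grosse-Erdmann and Muro.
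\end{abstract}

\maketitle

\section{Introduction}

Few operators in linear dynamics are as well understood as the adjoints of multiplication operators on the Hardy space. Godefroy and Shapiro \cite{GoSh91} proved that, for non-constant $\phi$, the operator $M_\phi^*$ is hypercyclic exactly when $\phi(\D)$ meets the unit circle $\T$. These operators also obey a zero-one law: one orbit with a non-zero limit point forces hypercyclicity. Such laws were discovered by Chan and Seceleanu, for weighted shifts \cite{ChSe12} and for adjoint multipliers on Bergman spaces \cite{ChSe10}. Bonilla, Cardeccia, Grosse-Erdmann and Muro \cite{BCGM} extended the latter result to the reflexive spaces of analytic functions, the Hardy space among them, on which every bounded analytic function $\phi$ is a multiplier of norm at most $\sup|\phi|$.

Without this hypothesis on the multipliers the picture changes. The basic example is the Dirichlet space $\Dir$. Its adjoint multipliers are, up to conjugacy, the operators $\phi(B)$ that commute with the backward shift $B$ on the Bergman space $A^2$, and $B$ itself is hypercyclic although its symbol $\phi(z)=z$ omits $\T$. Bourdon and Shapiro \cite{BoSh00} asked which of the operators $\phi(B)$ are hypercyclic. They reduced the problem to the case $\phi(\D)\subset\D$ and found that the answer depends on how closely $\phi$ approaches $\T$. For example, $\phi(B)$ is hypercyclic if $|\phi|=1$ on a subset of $\T$ of positive measure, while a single point of contact may or may not suffice. Their conditions are either sufficient or necessary, and we know of no characterization in the later literature.

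Here we solve the problem for all multipliers, and we use the solution to locate the failure of the zero-one law. For $\delta>0$ let
\[
E_\delta=E_\delta(\phi)=\{\zeta\in\T:\ \phi \text{ has a non-tangential limit at $\zeta$ of modulus}>1-\delta\}.
\]
Given $E\subset\T$ and $n\geq0$, we attach to each dyadic arc $I$ of generation $n$ the number $m(I)=\exp(\capa_I(E))$. Here $\capa_I(E)$ is the dyadic logarithmic capacity of $E\cap I$ relative to $I$, defined in \eqref{eq-cap} below. We then pass from the two halves $I_\pm$ of a dyadic arc $I$ to the arc itself by the rule
\begin{equation}\label{eq-rec}
m(I)=2\sqrt{m(I_+)\,m(I_-)}-1.
\end{equation}
After $n$ steps we reach the whole circle, and we set
\[
\Lambda_n(E)=\log m(\T),\qquad \Lambda_n(\phi)=\Lambda_n(E_{4^{-n}}(\phi)).
\]

\begin{theorem*}
Let $\phi$ be a non-constant multiplier of $\Dir$ with $\phi(\D)\subset\D$.

\emph{(a)} The operator $\phi(B)$ is hypercyclic on $A^2$ if and only if $\limsup_n\Lambda_n(\phi)=\infty$. It is mixing if and only if $\lim_n\Lambda_n(\phi)=\infty$.

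\emph{(b)} If $\phi$ is continuous on $\overline\D$, then $\phi(B)$ has an orbit with a non-zero limit point if and only if $\limsup_n\Lambda_n(\phi)>0$.
\end{theorem*}

In particular, hypercyclicity depends only on the modulus of $\phi$ on $\T$, and it does so monotonically (Corollary \ref{c-mono}). When the sets $E_\delta$ consist of a bounded number of arcs, $\limsup_n\Lambda_n(\phi)$ may be replaced by $\limsup_{\delta\to0}|E_\delta|\log(1/\delta)$ (Corollary \ref{c-arcs}). In general the measure of the level sets does not decide (Example \ref{ex-cantor}).

Our tools have several antecedents. Bourdon and Shapiro already disproved hypercyclicity by means of functions in $\Dir$ that are small where $|\phi|$ is close to $1$, using the ideas of Carleson \cite{Car52} on sets of uniqueness. For zero sets in $\Dir$ we refer to \cite{EKMR14} and \cite{BEK26}. What is needed here is a uniform estimate at a prescribed rate of smallness. Capacities on the dyadic tree are taken from \cite{BePe92} and \cite{ARSW14}, and concave recursions on trees were related to capacities in \cite{PePe10}. Replacing a potential on the tree by a sum of analytic kernels is a known device, see \cite{ARSW10}. We prove the facts that we need from these areas.

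The paper is organized as follows. Section \ref{s-rec} collects properties of the recursion. In Section \ref{s-constr} we construct functions in $\Dir$ that are exponentially small on a given set, and Section \ref{s-lower} contains a matching lower bound. Part (a) of the theorem is proved in Section \ref{s-hc} and part (b) in Section \ref{s-limit}. Section \ref{s-lp}, which is independent of the others, answers the final question of \cite{BCGM}: the zero-one law holds for analytic functions of the backward shift on $\ell^p$, $p>2$, and on $c_0$ (Theorem \ref{t-lp}).

\subsection*{Notations and definitions}

For $f=\sum_k a_kz^k$ we write $D(f)=\frac1\pi\int_\D|f'|^2dA$. The Dirichlet space $\Dir$ has the norm
\[
\|f\|^2=\sum_{k\geq0}(k+1)|a_k|^2=\|f\|_{H^2}^2+D(f),
\]
and $A^2$ consists of the functions $x=\sum_kx_kz^k$ with $\sum_k|x_k|^2/(k+1)<\infty$. The backward shift is $Bx=(x-x(0))/z$.

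We identify $\T$ with $[0,1)$ through $t\mapsto e^{2\pi it}$. The Lebesgue measure of $E\subset\T$ is $|E|$, and its harmonic measure at $z\in\D$ is $\omega(z,E)$. Let $\cI_n$ be the set of intervals $[j2^{-n},(j+1)2^{-n})$, $0\leq j<2^n$, which are said to be of generation $n$, and let $\cI=\bigcup_{n\geq0}\cI_n$. The letters $I,K,S$ denote elements of $\cI$. The midpoint of $I$ is $t_I$, and $\zeta_I=e^{2\pi it_I}$.

A family $(\beta_K)_{K\subset I}$ of non-negative numbers is \textit{admissible} for $E$ in $I$ if $\sum_{K:\,t\in K\subset I}\beta_K\geq1$ for every $t\in E\cap I$. We set
\begin{equation}\label{eq-cap}
\capa_I(E)=\inf\Big\{\sum_{K\subset I}\beta_K^2:\ \beta\text{ is admissible for $E$ in $I$}\Big\}.
\end{equation}
Its relation to the classical logarithmic capacity is explained in \cite{BePe92} and \cite{ARSW14}; only the definition will be used.

The letter $C$ and the symbol $\lesssim$ refer to absolute constants, unless stated otherwise.

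\subsection*{Linear dynamical properties}

An operator $T$ on a separable Banach space is \textit{hypercyclic} if it has a dense orbit. Equivalently, for any non-empty open sets $U,V$ we have $T^N(U)\cap V\neq\varnothing$ for infinitely many $N$. It is \textit{mixing} if this holds for all large $N$. A vector $y$ is a \textit{limit point} of the orbit of $x$ if $T^{N_j}x\to y$ for some $N_j\to\infty$, and a \textit{weak sequential limit point} if the convergence is weak. Our general reference is \cite{GrPe11}.

\subsection*{Conjugacies}

The map $J\big(\sum_kx_kz^k\big)=\sum_k\overline{x_k}z^k/(k+1)$ is a conjugate-linear isometry from $A^2$ onto $\Dir$, and $JB=M_z^*J$. The operators that commute with $M_z$ on $\Dir$ are the multiplication operators $M_\phi$. Hence those that commute with $B$ are the operators $\phi(B):=J^{-1}M_\phi^*J$, where $\phi$ is a multiplier of $\Dir$; see \cite{BoSh00}. Multipliers are bounded and belong to $\Dir$. We will carry out all proofs for $M_\phi^*$, which has the same dynamics as $\phi(B)$.

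\section{Capacities and a recursion on dyadic intervals}\label{s-rec}

We start with two standard properties of the capacity.

\begin{lemma}\label{l-cap}
Let $I\in\cI$ and $E\subset\T$.

\emph{(a)} If $\nu$ is a probability measure carried by $E\cap I$, then $\capa_I(E)\geq1/\sum_{K\subset I}\nu(K)^2$. In particular, $\capa_I(E)\geq|E\cap I|/(2|I|)$ if $E$ is measurable.

\emph{(b)} We have $\capa_I(E)\leq\frac12$, and $\capa_I(E)=\frac{x}{1+x}$ with $x=\capa_{I_+}(E)+\capa_{I_-}(E)$.
\end{lemma}

\begin{proof}
(a) An admissible $\beta$ satisfies $1\leq\sum_K\beta_K\nu(K)$, so the Cauchy-Schwarz inequality applies. For normalized Lebesgue measure on $E\cap I$ we have $\sum_K\nu(K)^2\leq\sum_K\nu(K)|K|/|E\cap I|=2|I|/|E\cap I|$.

(b) The family $\beta_K=|K|/(2|I|)$ is admissible, which gives the bound. If $\beta_I=s\in[0,1]$, then the infimum over the remaining $\beta_K$ is $s^2+(1-s)^2x$. The minimum of this expression is $x/(1+x)$.
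\end{proof}

In terms of $h=\log m$, the rule \eqref{eq-rec} reads
\begin{equation}\label{eq-rech}
h_I=\Gamma\Big(\frac{h_{I_+}+h_{I_-}}2\Big),\qquad\Gamma(s)=\log(2e^s-1).
\end{equation}
We will need more general initial data. Let $\cS\subset\cI$ be a finite family of disjoint intervals, and let $\cS^\uparrow$ be the set of intervals that strictly contain a member of $\cS$. Given numbers $a_S\geq0$, the \textit{solution with data $a$ on $\cS$} is defined by $h_S=a_S$ on $\cS$, by \eqref{eq-rech} on $\cS^\uparrow$, and by $h_I=0$ for all other $I$. We write $V(\cS,a)=h_\T$. Thus $\Lambda_n(E)=V\big(\cI_n,(\capa_I(E))_I\big)$.

The function $\Gamma$ is increasing and concave with $\Gamma(0)=0$. Hence $V(\cS,a)$ is continuous and increasing in $a$, and
\begin{equation}\label{eq-subadd}
V(\cS,a+a')\leq V(\cS,a)+V(\cS,a'),\qquad V(\cS,\lambda a)\leq\lambda V(\cS,a)\quad(\lambda\geq1).
\end{equation}

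The equation $h=\Gamma(x/2)$ is equivalent to $x=h+2\log\cosh(h/2)$. With $\theta=\min(h,1)$ it therefore implies that
\begin{equation}\label{eq-x}
x\leq h+\tfrac14h^2,\qquad x\leq(1+\theta)h,\qquad x\geq h+\tfrac15h^2\ \text{ if }h\leq1.
\end{equation}
Moreover, $h-x/2=\log(2/(1+e^{-h}))$ is concave and increasing in $h$, and it lies between $\theta/4$ and $\log2$. For a solution $h$ we put
\[
b_I=h_I-\tfrac12(h_{I_+}+h_{I_-}),\quad I\in\cI,
\]
so that $b_S=a_S$ on $\cS$. Then, for all $I$ and $K$,
\begin{equation}\label{eq-b}
b_I\geq\tfrac14\min(h_I,1),\qquad|K|\,h_K=\sum_{I\subset K}b_I|I|.
\end{equation}

The next lemma places $\Lambda_n(E)$ between two sums of Beurling-Carleson type.

\begin{lemma}\label{l-bounds}
Let $E\subset\T$ be measurable, and let $h$ be the solution that defines $\Lambda_n(E)$. Then
\[
\Lambda_n(E)\geq\frac14\sum_{|I|\geq2^{-n}}|I|\capa_I(E)\geq\frac{n+1}8|E|,
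\qquad
h_K\leq\sum_{\substack{I\subset K,\ |I|\geq2^{-n}\\I\cap E\neq\varnothing}}\frac{|I|}{|K|}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq-x}, $h=\Gamma(x/2)$ implies that $h\geq x/(1+x)$. Lemma \ref{l-cap}(b) and induction then give $h_I\geq\capa_I(E)$ for $|I|\geq2^{-n}$. The lower bounds follow from \eqref{eq-b} and Lemma \ref{l-cap}(a). For the upper bound, note that $b_I\leq1$, and that $b_I=0$ if $I\cap E=\varnothing$.
\end{proof}

\begin{lemma}\label{l-cover}
Let $O$ be a finite union of dyadic intervals and $n\geq0$. Then $O$ is covered by a finite family $\cS$ of disjoint intervals of generation at least $n$ such that $V(\cS,1)\leq10\Lambda_n(O)$.
\end{lemma}

\begin{proof}
Let $c_K=\capa_K(O)$, and let $\cS$ consist of the maximal intervals among those of generation at least $n$ with $c_K\geq\frac1{10}$. Every sufficiently small $K$ is either contained in $O$, and then $c_K=\frac12$, or disjoint from $O$, and then $c_K=0$. So $\cS$ is finite and covers $O$.

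Let $h$ be the solution with data $1$ on $\cS$, and let $H_K=10c_K$. We claim that $h_K\leq H_K$ in all generations $\geq n$. This is clear outside $\cS^\uparrow$. If $K\in\cS^\uparrow$ has generation at least $n$, then $c_K<\frac1{10}$, and Lemma \ref{l-cap}(b) gives
\[
H_{K_+}+H_{K_-}=\frac{H_K}{1-c_K}\leq H_K+\tfrac19H_K^2.
\]
By the last inequality in \eqref{eq-x}, $\Gamma(\frac12(H_{K_+}+H_{K_-}))\leq H_K$. The claim follows by induction. Now apply \eqref{eq-subadd} to the data on $\cI_n$.
\end{proof}

\section{Functions that are exponentially small on a set}\label{s-constr}

The definition of $\Lambda_n(E)$ involves only data of size at most $\frac12$. Nevertheless it controls the cost of making an analytic function as small as $e^{-10n}$ on $E$. This gain, which comes from Step 2 below, is what allows a criterion in terms of level sets alone.

\begin{proposition}\label{p-constr}
Let $n\geq1$, let $E\subset\T$ be measurable, and let $\Lambda=\Lambda_n(E)$. Then there is some $f\in\Dir$ with $|f|\leq1$ on $\D$ such that
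\[
|f|\leq e^{-10n}\text{ a.e.\ on }E,\qquad f(0)\geq e^{-C\Lambda},\qquad D(f)\leq C(\Lambda+\Lambda^2).
\]
\end{proposition}

\begin{proof}
Suppose first that $E$ is a finite union of dyadic intervals. Take $\cS$ from Lemma \ref{l-cover}, and let $h$ be the solution with data $1$ on $\cS$, so that $h_\T\leq10\Lambda$. We put
\[
\sigma_K=\sum_{I\supsetneq K}b_I,\qquad\Psi(s)=s+s^2.
\]

\smallskip
\textit{Step 1.} We show that
\begin{equation}\label{eq-energy}
\sum_Kh_K^2e^{-12\sigma_K}\leq2\Psi(h_\T).
\end{equation}
Let $\theta=\min(h_K,1)$. By \eqref{eq-x},
\[
\Psi(h_{K_+})+\Psi(h_{K_-})\leq\Psi(h_{K_+}+h_{K_-})\leq e^{2\theta}\Psi(h_K);
\]
outside $\cS^\uparrow$ the left-hand side is zero. By \eqref{eq-b}, $e^{-12b_K}e^{2\theta}\leq e^{-\theta}\leq1-\theta/2$. Since $\theta\Psi(h_K)\geq h_K^2$, we obtain
\[
h_K^2+2e^{-12b_K}\big(\Psi(h_{K_+})+\Psi(h_{K_-})\big)\leq2\Psi(h_K).
\]
Multiply by $e^{-12\sigma_K}$ and sum over $K$. As $\sigma_{K_\pm}=\sigma_K+b_K$, the sum telescopes to \eqref{eq-energy}.

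\smallskip
\textit{Step 2.} Let $d_K=\sum_{S\in\cS,\,S\subset K}|S|/|K|$. We show that
\begin{equation}\label{eq-ampl}
n\,d_K\leq8e^{4\sigma_K}h_K,\quad K\in\cI.
\end{equation}
Let $S\in\cS$ have generation $g\geq n$, and let $S^{(k)}$, $0\leq k\leq g$, be the interval of length $2^k|S|$ that contains it. Then $h_{S^{(k)}}\geq\frac1{k+1}$. Indeed, this holds for $k=0$, and $h_{S^{(k+1)}}<\frac1{k+2}$ would imply by \eqref{eq-x} that $h_{S^{(k)}}<\frac1{k+2}+\frac1{4(k+2)^2}<\frac1{k+1}$. For $K=S^{(k)}$, \eqref{eq-b} now gives
\[
\sigma_K\geq\frac14\sum_{j=k+1}^g\frac1{j+1}\geq\frac14\log\frac{g+2}{k+2},
\]
and hence
\begin{equation}\label{eq-nk}
n\leq2(k+1)e^{4\sigma_K}.
\end{equation}
Next, \eqref{eq-b} shows that $h_I\geq d_I$. Since $d_I\leq1$, it also shows that $b_I\geq d_I/4$. Writing $k(S)=\log_2(|K|/|S|)$, we deduce that
\[
|K|\,h_K\geq\frac14\sum_{I\subset K}d_I|I|=\frac14\sum_{S\in\cS,\,S\subset K}(k(S)+1)|S|.
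\]
Together with \eqref{eq-nk} this proves \eqref{eq-ampl}.

Now let $b'_I=b_I+n$ for $I\in\cS$, and $b'_I=b_I$ otherwise. Then
\[
h'_K:=\frac1{|K|}\sum_{I\subset K}b'_I|I|=h_K+nd_K\leq9e^{4\sigma_K}h_K.
\]
Since $\sigma_\T=0$, this and \eqref{eq-energy} yield
\begin{equation}\label{eq-energy2}
h'_\T\lesssim\Lambda,\qquad\sum_K(h'_K)^2e^{-20\sigma_K}\lesssim\Lambda+\Lambda^2.
\end{equation}

\smallskip
\textit{Step 3.} We pass to analytic functions. Let
\[
\kappa_I(z)=\frac{|I|}{1+|I|-\overline{\zeta_I}z},\qquad
Q_I=\{re^{2\pi it}:\ 1-|I|\leq r\leq1,\ t\in\R,\ \dist(t,I)\leq|I|\}.
\]
The denominator of $\kappa_I$ has real part at least $|I|$ on $\overline\D$ and modulus at most $12|I|$ on $Q_I$. So $\re\kappa_I>0$ on $\overline\D$ and $\re\kappa_I\geq\frac1{144}$ on $Q_I$. We define
\[
F=1440\sum_Ib'_I\kappa_I,\qquad f=e^{-F};
\]
the sum is finite. Then $|f|\leq1$, and $f(0)\geq\exp(-1440h'_\T)\geq e^{-C\Lambda}$. Since $Q_K\subset Q_I$ for $K\subset I$, we have $|f|\leq e^{-10\sigma_K}$ on $Q_K$, and $|f|\leq e^{-10n}$ on every $S\in\cS$.

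It remains to estimate $D(f)$. Fix $z\in\D$. For $I\in\cI$ let $K$ be the smallest dyadic interval that contains $I$ and satisfies $z\in Q_K$; it exists because $Q_\T=\overline\D$. Then $|1+|I|-\overline{\zeta_I}z|\gtrsim|K|$. This is clear if $K=I$. Otherwise $z\notin Q_{K'}$ for the half $K'$ of $K$ that contains $I$, and therefore already $|1-\overline{\zeta_I}z|\gtrsim|K|$. Grouping the intervals $I$ according to $K$, we find that
\[
|F'(z)|\lesssim\sum_{K:\,z\in Q_K}\frac1{|K|^2}\sum_{I\subset K}b'_I|I|,
\qquad\text{so that}\qquad
|f'(z)|\lesssim\sum_{K:\,z\in Q_K}\frac{h'_Ke^{-10\sigma_K}}{|K|}.
\]
Each generation contributes at most four intervals to this sum, and they all satisfy $|K|\geq1-|z|$. Hence $\sum_{K:\,z\in Q_K}((1-|z|)/|K|)^{1/2}\lesssim1$, and by the Cauchy-Schwarz inequality
\[
|f'(z)|^2\lesssim\sum_{K:\,z\in Q_K}\frac{(h'_K)^2e^{-20\sigma_K}}{|K|^2}\Big(\frac{|K|}{1-|z|}\Big)^{1/2}.
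\]
The integral of the last factor over $Q_K$ is $\lesssim|K|^2$. Thus $D(f)\lesssim\Lambda+\Lambda^2$ by \eqref{eq-energy2}.

\smallskip
\textit{Step 4.} Now let $E$ be any measurable set, and let $j\geq1$. For each $I\in\cI_n$ choose an admissible family $\beta$ with $\sum\beta_K^2\leq\capa_I(E)+1/j$. The intervals $K\subset I$ with $\sum_{K\subset K'\subset I}\beta_{K'}>\frac12$ cover $E\cap I$, and $2\beta$ is admissible for their union. Keeping finitely many of them, we obtain a finite union $O_j$ of dyadic intervals with $|E\setminus O_j|<1/j$ and $\capa_I(O_j)\leq4\capa_I(E)+4/j$ for $I\in\cI_n$. By \eqref{eq-subadd} and continuity, $\limsup_j\Lambda_n(O_j)\leq4\Lambda$.

The functions $f_j$ constructed for $O_j$ satisfy $|f_j(z)|\leq\exp(-10n\,\omega(z,O_j))$. Let $f$ be a locally uniform limit of a subsequence. Then $|f(z)|\leq\exp(-10n\,\omega(z,E))$, so that $|f|\leq e^{-10n}$ a.e.\ on $E$. The bounds for $f(0)$ and, by Fatou's lemma, for $D(f)$ pass to the limit.
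\end{proof}

\section{A lower bound for the Dirichlet integral}\label{s-lower}

We first localize the Dirichlet integral. For $f\in\Dir$ let $\tilde f(\xi)=f(e^{2\pi i\xi})$, $\im\xi>0$. For $I\in\cI$ consider the half-disk $\Omega_I=\{\xi:\im\xi>0,\ |\xi-t_I|<|I|\}$, its point $\xi_I=t_I+i|I|/2$, and $z_I=e^{2\pi i\xi_I}\in\D$. We set
\[
e_I(f)=\int_{\Omega_I}|\tilde f'(\xi)|^2\,\frac{\im\xi}{|I|}\,dA(\xi).
\]
A point $\xi$ lies in at most two of the half-disks of each generation, and only in those with $|I|>\im\xi$. Therefore
\begin{equation}\label{eq-sum}
\sum_Ie_I(f)\lesssim D(f).
\end{equation}
If $f_j\to f$ weakly in $\Dir$, then $e_I(f_j)\to e_I(f)$ for each $I$. Indeed, $f_j'\to f'$ locally uniformly, and the contribution of $\{\im\xi<\varepsilon\}$ is $\lesssim\varepsilon\sup_jD(f_j)/|I|$.

For $f\neq0$ we also consider the geometric means
\[
w_I(f)=\exp\Big(\frac1{|I|}\int_I\log|f|^2dt\Big).
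\]
They satisfy $w_I^2=w_{I_+}w_{I_-}$ and $w_\T(f)\geq|f(0)|^2$.

\begin{lemma}\label{l-local}
Let $f\in\Dir$, $f\neq0$, and $I\in\cI$. Then:
\begin{enumerate}
\item[\rm (a)] $|f(z_{I_\pm})-f(z_I)|^2\lesssim e_I(f)$;
\item[\rm (b)] $w_I(f)\lesssim|f(z_I)|^2+e_I(f)$;
\item[\rm (c)] $w_{I_+}(f)+w_{I_-}(f)-2w_I(f)\lesssim e_I(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The configurations $(\Omega_I,\xi_I)$ are all similar, so the constants below do not depend on $I$. Let $\chi$ be a Riemann map from $\D$ onto $\Omega_I$ with $\chi(0)=\xi_I$, let $\mu$ be the harmonic measure of $\Omega_I$ at $\xi_I$, and let $a=f(z_I)$. The function $\tilde f\circ\chi$ belongs to $\Dir\subset H^2$. Since $1-|\chi^{-1}(\xi)|\lesssim\im\xi/|I|$, the Littlewood-Paley formula gives
\begin{equation}\label{eq-osc}
\int|\tilde f|^2d\mu-|a|^2=\int|\tilde f-a|^2d\mu\lesssim e_I(f).
\end{equation}
The points $\chi^{-1}(\xi_{I_\pm})$ lie in a fixed compact subset of $\D$, which gives (a).

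As $I$ is the middle half of the diameter of $\Omega_I$, we have $dt/|I|\lesssim d\mu$ on $I$. Let $\rho=|I|^{-1}\int_I|f|^2dt$. Then $w_I\leq\rho\lesssim|a|^2+e_I(f)$, which is (b).

Since $w_{I_+}+w_{I_-}\leq2\rho$, assertion (c) will follow from $\rho-w_I\lesssim e_I(f)$. We have just seen this if $a=0$. Otherwise let $s=|a|^2$ and $\ell(u)=u-s-s\log(u/s)$, which is non-negative for $u>0$. Then
\[
\rho-w_I\leq\rho-w_I+\ell(w_I)=\frac1{|I|}\int_I\ell(|f|^2)\,dt\lesssim\int\ell(|\tilde f|^2)\,d\mu\leq\int|\tilde f|^2d\mu-s,
\]
where the last step uses that $\int\log|\tilde f|^2d\mu\geq\log s$. We conclude by \eqref{eq-osc}.
\end{proof}

The following inequality explains the form of the rule \eqref{eq-rec}.

\begin{lemma}\label{l-step}
Let $f\in\Dir$, $f\neq0$, and suppose that \eqref{eq-rech} holds at $I$. Then
\[
(e^{h_I}-1)w_I(f)\leq(e^{h_{I_+}}-1)w_{I_+}(f)+(e^{h_{I_-}}-1)w_{I_-}(f)+Ce_I(f).
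\]
\end{lemma}

\begin{proof}
With $m_\pm=\exp(h_{I_\pm})$ and $w_\pm=w_{I_\pm}(f)$, the left-hand side equals
\[
2\sqrt{m_+w_+\,m_-w_-}-2w_I\leq m_+w_++m_-w_--2w_I.
\]
Now use Lemma \ref{l-local}(c).
\end{proof}

\begin{proposition}\label{p-lower}
Let $\phi$ be a multiplier of $\Dir$ with $\phi(\D)\subset\D$. Then the following holds for all sufficiently large $n$. If $h$ is the solution that defines $\Lambda_n(\phi)$, if $4^{n-1}\leq N\leq4^n$ and if $f\in\Dir$, $f\neq0$, then
\begin{equation}\label{eq-lower}
(e^{h_I}-1)\,w_I(f)\lesssim\sum_{K\subset I}\big(e_K(f)+e_K(\phi^Nf)\big),\qquad|I|\geq2^{-n}.
\end{equation}
In particular, $\Lambda_n(\phi)\,w_\T(f)\lesssim D(f)+D(\phi^Nf)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l-step} and induction it suffices to treat $I\in\cI_n$. Let $E=E_{4^{-n}}(\phi)$, let $R$ denote the sum in \eqref{eq-lower}, and set
\[
u_K=|f(z_K)|-4|(\phi^Nf)(z_K)|=|f(z_K)|\big(1-4|\phi(z_K)|^N\big).
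\]
By the Schwarz-Pick lemma there is some $c>0$, depending on $\phi$, with $1-|\phi(z_I)|\geq c2^{-n}$ for $I\in\cI_n$. So $|\phi(z_I)|^N\leq\frac18$ if $n$ is large, and then $u_I\geq|f(z_I)|/2$.

If $t\in E$ and $K\ni t$ shrinks to $t$, then $z_K$ tends to $e^{2\pi it}$ non-tangentially. Since $(1-4^{-n})^N\geq\frac14$, we eventually have $u_K\leq0$. Consequently, if $f(z_I)\neq0$, the numbers $\beta_I=0$ and
\[
\beta_{K_\pm}=\frac{2|u_{K_\pm}-u_K|}{|f(z_I)|},\quad K\subset I,
\]
are admissible for $E$ in $I$. By Lemma \ref{l-local}(a), $\capa_I(E)|f(z_I)|^2\lesssim R$, which is also true if $f(z_I)=0$. Since $h_I=\capa_I(E)\leq\frac12$, Lemma \ref{l-local}(b) gives \eqref{eq-lower}. The last assertion follows from \eqref{eq-sum}.
\end{proof}

\section{Hypercyclicity in the commutant of the Bergman shift}\label{s-hc}

In this section and the next, unless stated otherwise, $\phi$ is a non-constant multiplier of $\Dir$ with $\phi(\D)\subset\D$, and $T=M_\phi^*$. The reproducing kernels of $\Dir$ are eigenvectors of $T$ with eigenvalues in $\D$. Their span $X_0$ is therefore a dense subspace on which $T^N\to0$ pointwise.

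We associate with $T$ the positive contractions
\[
A_N=(\mathrm{Id}+T^NT^{*N})^{-1}.
\]
If $y\in\Dir$ and $f=A_Ny$, then
\begin{equation}\label{eq-AN}
T^N(\phi^Nf)=y-f,\qquad\|f\|^2+\|\phi^Nf\|^2=\langle A_Ny,y\rangle\leq\|y\|^2.
\end{equation}
Every subsequence of $(A_N)_N$ has a further subsequence that converges in the weak operator topology.

The following lemma produces the obstructions to hypercyclicity.

\begin{lemma}\label{l-obstr}
Let $\mathcal N$ be an infinite set of positive integers. Let $(f_n)_{n\in\mathcal N}$ be a bounded sequence in $\Dir$ with $|f_n|\leq1$ on $\D$ and $|f_n|\leq4^{-n}$ a.e.\ on $E_{4^{-n}}(\phi)$. Then
\begin{equation}\label{eq-kill}
\max_{16^n\leq N\leq16^{n+1}}\|\phi^Nf_n^6\|\to0,\qquad n\to\infty,\ n\in\mathcal N.
\end{equation}
If moreover $\inf_n|f_n(0)|>0$, then $T$ is not mixing; and if in addition $\mathcal N$ is cofinite, then $T$ is not hypercyclic.
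\end{lemma}

\begin{proof}
Let $\delta=4^{-n}$ and $z\in\D$. By subharmonicity,
\[
|\phi(z)|\leq1-\delta\big(1-\omega(z,E_\delta)\big),\qquad|f_n(z)|\leq\delta^{\,\omega(z,E_\delta)}.
\]
Hence $|\phi(z)|\leq1-\delta/2$ or $|f_n(z)|\leq\delta^{1/2}$. For $\delta^{-2}\leq N\leq16\delta^{-2}$ it follows that
\[
\sup_\D N|\phi|^{N-1}|f_n|^5\leq16\delta^{-2}\max\big(\delta^{5/2},(1-\delta/2)^{\delta^{-2}-1}\big)=:\varepsilon_n\to0.
\]
Thus $|\phi^Nf_n^6|\leq\varepsilon_n$ and $|(\phi^Nf_n^6)'|\leq\varepsilon_n(|\phi'|+6|f_n'|)$, which proves \eqref{eq-kill}.

The functions $g_n=f_n^6$ are bounded in $\Dir$. For $\|x\|<1$ we have
\[
\|T^Nx-1\|\,\|g_n\|\geq|\langle T^Nx-1,g_n\rangle|\geq|g_n(0)|-\|\phi^Ng_n\|.
\]
So, if $\inf_n|f_n(0)|>0$, the image of the unit ball under $T^N$ misses a fixed ball around the constant function $1$ whenever $n\in\mathcal N$ is large and $16^n\leq N\leq16^{n+1}$. Both remaining assertions follow.
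\end{proof}

We can now prove our main result.

\begin{theorem}\label{t-hc}
Let $\phi$ be a non-constant multiplier of $\Dir$ with $\phi(\D)\subset\D$.

\emph{(a)} $\phi(B)$ is hypercyclic on $A^2$ if and only if $\limsup_n\Lambda_n(\phi)=\infty$.

\emph{(b)} $\phi(B)$ is mixing on $A^2$ if and only if $\lim_n\Lambda_n(\phi)=\infty$.
\end{theorem}

\begin{proof}
If $\Lambda_n(\phi)$ is bounded on an infinite set $\mathcal N$, then Proposition \ref{p-constr} provides functions that satisfy the hypotheses of Lemma \ref{l-obstr}, with $\inf_n|f_n(0)|>0$. This shows that both conditions are necessary.

Conversely, suppose that $n_j\to\infty$, $\Lambda_{n_j}(\phi)\to\infty$ and $4^{n_j-1}\leq N_j\leq4^{n_j}$. We claim that $A_{N_j}\to0$ in the weak operator topology. Otherwise, after passing to a subsequence, there is some $y$ such that $f_j=A_{N_j}y$ converges weakly to a function $f\neq0$. Choose $z\in\D$ with $f(z)\neq0$. The Poisson integral of $\log|f_j|$ at $z$ is at least $\log|f_j(z)|$, which is bounded below for large $j$, and $\int_\T\log^+|f_j|\,dt$ is bounded. Hence $\int_\T\log^-|f_j|\,dt$ is bounded for large $j$, so that $\liminf_jw_\T(f_j)>0$. But Proposition \ref{p-lower} and \eqref{eq-AN} give
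\[
\Lambda_{n_j}(\phi)\,w_\T(f_j)\lesssim\|y\|^2,
\]
a contradiction.

Let $U$ and $W$ be non-empty open sets, $x\in U\cap X_0$ and $y\in W$. By the claim and \eqref{eq-AN}, the vectors $x_j=\phi^{N_j}A_{N_j}y$ satisfy $x_j\to0$ and $T^{N_j}x_j\to y$. Then $x+x_j\in U$ and $T^{N_j}(x+x_j)\in W$ for all large $j$. This proves sufficiency in (a). In (b) we may let $N_j$ run through all positive integers.
\end{proof}

Together with the reduction of Bourdon and Shapiro, which we recall in the proof, this describes the whole commutant.

\begin{corollary}\label{c-commutant}
An operator on $A^2$ that commutes with $B$ is hypercyclic if and only if it is of the form $\phi(B)$, where $\phi$ is a non-constant multiplier of $\Dir$ that satisfies one of the following conditions:
\begin{enumerate}
\item[\rm (i)] $\phi(\D)\cap\T\neq\varnothing$;
\item[\rm (ii)] $|\phi|<1$ on $\D$ and $\limsup_n\Lambda_n(\phi)=\infty$;
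\item[\rm (iii)] $|\phi|>1$ on $\D$ and $\limsup_n\Lambda_n(1/\phi)=\infty$.
\end{enumerate}
Replacing $\limsup$ by $\lim$ gives the mixing operators in the commutant.
\end{corollary}

\begin{proof}
Constant symbols give scalar operators. In case (i) the eigenvectors of $M_\phi^*$ with eigenvalues inside $\T$ span a dense subspace, as do those with eigenvalues outside $\T$. So $M_\phi^*$ is mixing by the Godefroy-Shapiro criterion \cite[Theorem 3.1]{GrPe11}. If (i) fails, then $|\phi|<1$ or $|\phi|>1$ throughout $\D$. In the second case $1/\phi$ is a multiplier, because $(f/\phi)'=f'/\phi-f\phi'/\phi^2$. Finally, an invertible operator is hypercyclic or mixing if and only if its inverse is.
\end{proof}

Since $|\phi|\leq|\psi|$ gives no control of $\phi'$ in terms of $\psi'$, the following comparison principle is not apparent from the definition of the operators.

\begin{corollary}\label{c-mono}
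Let $\phi$ and $\psi$ be non-constant multipliers of $\Dir$ that map $\D$ into $\D$. Suppose that there are constants $c,\gamma>0$ with $1-|\psi|\leq c(1-|\phi|)^\gamma$ a.e.\ on $\T$. If $\phi(B)$ is hypercyclic, then so is $\psi(B)$.
\end{corollary}

\begin{proof}
There is an integer $q\geq1$ such that $E_{4^{-qk}}(\phi)\subset E_{4^{-k}}(\psi)$, up to a null set, for all $k\geq1$. Suppose that $\psi(B)$ is not hypercyclic. Then $(\Lambda_k(\psi))_k$ is bounded. Let $g_k$ be the function that Proposition \ref{p-constr} associates with $k$ and $E_{4^{-k}}(\psi)$. For $n\geq q$ let $f_n=g_k^q$ with $k=\lfloor n/q\rfloor$. Then $|f_n|\leq e^{-10qk}\leq4^{-n}$ a.e.\ on $E_{4^{-n}}(\phi)$. By Lemma \ref{l-obstr}, $\phi(B)$ is not hypercyclic.
\end{proof}

\section{Zero-one laws in the commutant of the Bergman shift}\label{s-limit}

\subsection{Existence of limit points}

The same sequence $(\Lambda_n(\phi))_n$ detects orbital limit points.

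\begin{theorem}\label{t-limit}
Let $\phi$ be a non-constant multiplier of $\Dir$ with $\phi(\D)\subset\D$. Consider the following assertions:
\begin{enumerate}
\item[\rm (i)] $\phi(B)$ has an orbit with a non-zero limit point;
\item[\rm (ii)] $\phi(B)$ has an orbit with a non-zero weak sequential limit point;
\item[\rm (iii)] $\limsup_n\Lambda_n(\phi)>0$.
\end{enumerate}
Then \emph{(i)} implies \emph{(ii)}, and \emph{(ii)} implies \emph{(iii)}. If $\phi$ is continuous on $\overline\D$, the three assertions are equivalent.
\end{theorem}

\begin{proof}
The first implication is trivial. Suppose that $\Lambda_n(\phi)\to0$, and take $f_n$ from Proposition \ref{p-constr}. Then $g_n=f_n^6\to1$ in $\Dir$. Let $T^{N_j}x\to y$ weakly, and choose $n_j$ with $16^{n_j}\leq N_j\leq16^{n_j+1}$. By \eqref{eq-kill} we have, for any polynomial $P$,
\[
\langle y,P\rangle=\lim_j\langle T^{N_j}x,Pg_{n_j}\rangle=\lim_j\langle x,P\phi^{N_j}g_{n_j}\rangle=0.
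\]
So $y=0$, which shows that (ii) implies (iii).

Now let $\phi$ be continuous on $\overline\D$. Suppose that (i) fails, but that $\Lambda_{n_j}(\phi)\geq\varepsilon>0$ for some $n_j\to\infty$. Let $N_j=4^{n_j}$. We may assume that $A_{N_j}$ converges in the weak operator topology to a positive operator $A$.

\smallskip
\textit{Step 1: $A$ has dense range.} Otherwise there is some $y\neq0$ with $Ay=0$. By \eqref{eq-AN} there are vectors $x_j\to0$ with $T^{N_j}x_j\to y$, and a small perturbation puts them in $X_0$. Passing inductively to a subsequence, we may assume that
\[
\|x_l\|\leq2^{-l},\qquad\|T^{N_j}x_l\|\leq2^{-l}\ \ (j<l),\qquad\Big\|T^{N_l}\sum_{j<l}x_j\Big\|\leq2^{-l}.
\]
Then $x=\sum_lx_l$ satisfies $T^{N_l}x\to y$, contrary to our assumption.

Thus, given $0<\eta<\frac14$, there is some $y$ such that $f=Ay$ satisfies $\|f-1\|<\eta$. The functions $f_j=A_{N_j}y$ converge weakly to $f$, and
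\begin{equation}\label{eq-fj}
\|f_j\|^2+\|\phi^{N_j}f_j\|^2\leq\|y\|^2,\qquad\sum_Ie_I(f)\lesssim\eta^2,\qquad|f(0)|,\ |f(z_\T)|>\tfrac12.
\end{equation}

\smallskip
\textit{Step 2: the compact set $E=\{\zeta\in\T:|\phi(\zeta)|=1\}$ satisfies $\capa_\T(E)=0$.} Let
\[
u^j_K=|f_j(z_K)|-2|(\phi^{N_j}f_j)(z_K)|.
\]
For fixed $j$ we have $u_K^j\leq0$ eventually as $K$ shrinks to a point of $E$. For fixed $K$ we have $u^j_K\to|f(z_K)|$. By Lemma \ref{l-local}(a), \eqref{eq-sum} and \eqref{eq-fj}, the families of increments $(u^j_{K_\pm}-u^j_K)_K$ are bounded in $\ell^2$. So they converge weakly to the family of increments of $(|f(z_K)|)_K$, whose norm is $\lesssim\eta$.

By Mazur's theorem there is a finite convex combination $u$ of the $u^j$ with $u_\T\geq\frac12$ whose increments have norm $\lesssim\eta$. We still have $u_K\leq0$ eventually as $K$ shrinks to a point of $E$. Hence $\beta_\T=0$, $\beta_{K_\pm}=2|u_{K_\pm}-u_K|$ is admissible for $E$, and $\capa_\T(E)\lesssim\eta^2$. As $\eta$ is arbitrary, the capacity is zero.

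\smallskip
\textit{Step 3: for any $\rho>0$, some neighbourhood of $E$ is covered by a finite disjoint family $\cS$ with $V(\cS,1)\leq10\rho$.} Let $\beta$ be admissible for $E$ with $\sum\beta_K^2<\rho/36$. The intervals $K$ with $\sum_{I\supset K}\beta_I>\frac12$ cover $E$. Enlarge each of them by its two neighbours of the same generation on the circle. By compactness, finitely many enlarged intervals form a neighbourhood $O$ of $E$. If $\beta'_I$ is the sum of $\beta$ over $I$ and its two neighbours, then $2\beta'$ is admissible for $O$. So $\Lambda_0(O)=\capa_\T(O)<\rho$, and Lemma \ref{l-cover} applies with $n=0$.

\smallskip
\textit{Step 4.} Fix $\eta$, $y$ and $\rho$ as above, and let $0<\tau<1/e$. Let $h^j$ be the solution that defines $\Lambda_{n_j}(\phi)$. For large $j$ the family $\cS$ covers $E_{4^{-n_j}}(\phi)$, by the continuity of $\phi$, and its members have generation less than $n_j$. Then $\Lambda_{n_j}(\phi)=V(\cS,(h^j_S)_S)$. Put
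\[
a_S=\log\big(1+\tau(e^{h^j_S}-1)\big).
\]
Since $h^j_S\leq a_S+\log(1/\tau)$, it follows from \eqref{eq-subadd} that
\[
\varepsilon\leq V(\cS,a)+10\rho\log(1/\tau).
\]
We apply Lemma \ref{l-step} repeatedly to the solution with data $a$, and then use \eqref{eq-lower}, \eqref{eq-sum} and \eqref{eq-fj}. This gives
\begin{align*}
V(\cS,a)\,w_\T(f_j)&\leq\tau\sum_{S\in\cS}(e^{h^j_S}-1)w_S(f_j)+C\sum_{I\in\cS^\uparrow}e_I(f_j)\\
&\lesssim\tau\|y\|^2+\sum_{I\in\cS^\uparrow}e_I(f_j).
\end{align*}
The last sum is finite, so it tends to $\sum_{I\in\cS^\uparrow}e_I(f)\lesssim\eta^2$ as $j\to\infty$. Moreover, $w_\T(f_j)\geq|f_j(0)|^2\geq\frac14$ for large $j$. Altogether,
\[
\varepsilon\leq C\eta^2+C\tau\|y\|^2+10\rho\log(1/\tau).
\]
Choosing first $\eta$, which determines $y$, then $\tau$ and finally $\rho$ small enough, we reach a contradiction.
\end{proof}

\begin{corollary}\label{c-tri}
Let $\phi$ be a non-constant multiplier of $\Dir$ that is continuous on $\overline\D$ and maps $\D$ into $\D$, and let $\Lambda=\limsup_n\Lambda_n(\phi)$. Then the following trichotomy holds:
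\begin{tabbing}
either \=\kill
either \> -- $\Lambda=0$, and no orbit of $\phi(B)$ has a non-zero limit point,\\
or \> -- $0<\Lambda<\infty$, and some orbit has a non-zero limit point but none is dense,\\
or \> -- $\Lambda=\infty$, and $\phi(B)$ is hypercyclic.
\end{tabbing}
\end{corollary}

\subsection{Explicit conditions and examples}

For level sets of a simple shape the recursion can be avoided.

\begin{corollary}\label{c-arcs}
Let $\phi$ be as in Corollary \ref{c-tri}. Suppose that there are constants $p$ and $c$ such that each $E_\delta$ is covered by at most $p$ arcs of total length at most $c|E_\delta|$. Let
\[
L=\limsup_{\delta\to0}|E_\delta|\log(1/\delta).
\]
Then $\phi(B)$ is hypercyclic if and only if $L=\infty$, and it has an orbit with a non-zero limit point if and only if $L>0$.
\end{corollary}

\begin{proof}
Let $\lambda_n=c|E_{4^{-n}}|$. By monotonicity, $\limsup_nn\lambda_n$ is comparable to $L$. The intervals of generation $k$ that meet $E_{4^{-n}}$ have total length at most $\lambda_n+2p2^{-k}$. So Lemma \ref{l-bounds} gives
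\[
\frac{(n+1)\lambda_n}{8c}\leq\Lambda_n(\phi)\leq(n+1)\lambda_n+4p.
\]
It remains to show that $n\lambda_n\to0$ implies $\Lambda_n(\phi)\to0$. Fix $k$. For large $n$, at most $2p+1$ intervals $K\in\cI_k$ meet $E_{4^{-n}}$, and by Lemma \ref{l-bounds} each of them satisfies $h_K\leq2^k(n+1)\lambda_n+4p\leq4p+1$. By \eqref{eq-subadd},
\[
\Lambda_n(\phi)\leq(2p+1)(4p+1)s_k,\qquad\text{where } s_0=1,\ s_{k+1}=\Gamma(s_k/2).
\]
Since $\Gamma(s/2)<s$ for $s>0$, we have $s_k\to0$.
\end{proof}

All three alternatives occur for smooth symbols with one point of contact. Hypercyclicity and non-hypercyclicity results for such symbols go back to \cite{BoSh00}; the interest of the example lies in the critical case.

\begin{example}\label{ex-cusp}
For $a>0$ let $\phi_a$ be the outer function with
\[
|\phi_a(\zeta)|=1-\tfrac12\exp\big(-|1-\zeta|^{-a}\big),\quad\zeta\in\T.
\]
If $a<1$, no orbit of $\phi_a(B)$ has a non-zero limit point. If $a>1$, then $\phi_a(B)$ is mixing. The operator $\phi_1(B)$ has an orbit with a non-zero limit point but is not hypercyclic.
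\end{example}

\begin{proof}
As $\log|\phi_a|\in C^\infty(\T)$, we have $\phi_a\in C^\infty(\overline\D)$, so that $\phi_a$ is a multiplier. For small $\delta$ the set $E_\delta$ is an arc of length comparable to $(\log(1/\delta))^{-1/a}$. Apply Corollary \ref{c-arcs}, and for the mixing property Lemma \ref{l-bounds} and Theorem \ref{t-hc}.
\end{proof}

Thus the assumption on the multipliers in \cite[Theorem 4.1]{BCGM} cannot be omitted. Our next example shows that Corollary \ref{c-arcs} needs its geometric hypothesis.

\begin{example}\label{ex-cantor}
For a non-empty closed set $E\subsetneq\T$ let $\phi_E$ be the outer function with modulus $\exp(-\dist(\zeta,E))$. Both of the following symbols satisfy $|E_\delta|\log(1/\delta)\to0$.

(a) If $E$ is the middle-third Cantor set, then $\phi_E(B)$ has an orbit with a non-zero limit point but is not hypercyclic.

(b) Let $G$ be a set of positive integers, no two of them consecutive, such that $2^{\#(G\cap[1,k])}$ is comparable to $k\log k$ for $k\geq2$. Let $E$ consist of the numbers whose binary digits vanish at all places in $G$. Then $\phi_E(B)$ is mixing.
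\end{example}

\begin{proof}
The function $\phi_E$ satisfies a H\"older condition of every order less than $1$. So $|\phi_E'(z)|=O((1-|z|)^{-1/4})$, and $\phi_E$ is a multiplier. The set $E_\delta$ contains $E$ and lies in an $O(\delta)$-neighbourhood of it.

(a) For $k\leq2n$, the total length of the intervals of generation $k$ that meet $E_{4^{-n}}$ is $O(r^k)$ with some $r<1$, uniformly in $n$. In particular, $n|E_{4^{-n}}|\to0$. Also, $\capa_\T(E)>0$ by Lemma \ref{l-cap}(a) applied to the Cantor measure. By Lemma \ref{l-bounds}, $(\Lambda_n(\phi_E))_n$ is bounded and bounded away from zero.

(b) The intervals of generation $k$ that meet $E$ have total length comparable to $1/(k\log k)$, so that $n|E_{4^{-n}}|\to0$. If $I$ meets $E$, then $E\cap I$ meets at least $2^{\lfloor i/2\rfloor}$ intervals of length $2^{-i}|I|$, and the natural probability measure on $E\cap I$ gives them equal mass. By Lemma \ref{l-cap}(a), $\capa_I(E)\geq\frac14$. Since $\sum_k1/(k\log k)=\infty$, Lemma \ref{l-bounds} shows that $\Lambda_n(\phi_E)\to\infty$.
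\end{proof}

Theorem \ref{t-hc} needs no regularity of the symbol, but our proof of one implication in Theorem \ref{t-limit} does. That theorem also leaves out the symbols with $|\phi|>1$.

\begin{question}
When does $\phi(B)$ have an orbit with a non-zero limit point if $\phi$ is not continuous on $\overline\D$, or if $|\phi|>1$ on $\D$?
\end{question}

\section{Zero-one laws for functions of the shift on $\ell^p$ and $c_0$}\label{s-lp}

We now let $B$ be the unweighted backward shift on a complex sequence space, and $\phi$ a non-constant analytic function on a neighbourhood of $\overline\D$. On $\ell^p$, $1\leq p\leq2$, it was shown in \cite{BCGM} that $\phi(B)$ obeys the zero-one law and that it is hypercyclic exactly when $\phi(\D)\cap\T\neq\varnothing$. The final question of that paper asks whether the law persists for $p>2$ and on $c_0$. It does, although new hypercyclic operators appear.

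\begin{theorem}\label{t-lp}
Let $X=\ell^p$, $2<p<\infty$, or $X=c_0$, and let $\phi$ be a non-constant analytic function on a neighbourhood of $\overline\D$. Then the following assertions are equivalent:
\begin{enumerate}
\item[\rm (i)] $\phi(B)$ is hypercyclic on $X$;
\item[\rm (ii)] $\phi(B)$ has an orbit with a non-zero limit point in $X$;
\item[\rm (iii)] $\phi(\D)\cap\T\neq\varnothing$, or $\phi$ is a finite Blaschke product that is not of the form $cz^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (iii) implies (i). If $\phi(\D)$ meets $\T$, this follows from \cite[Theorem 4.43]{GrPe11}. Let $\phi$ be a finite Blaschke product that is not a monomial. On $\ell^2=H^2$, $\phi(B)$ is the adjoint of the isometry $U$ of multiplication by $\phi^*(z)=\overline{\phi(\overline z)}$. For a polynomial $y$ we therefore have $\phi(B)^NU^Ny=y$, and $\phi(B)^Ny\to0$ in $\ell^2$ and hence in $X$.

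Write $\phi^*(e^{it})=e^{i\alpha(t)}$. The real analytic function $\alpha''$ is not identically zero, so it has finitely many zeros in $[0,2\pi]$. The coordinates of $U^Ny$ are
\[
\frac1{2\pi}\int_0^{2\pi}y(e^{it})e^{i(N\alpha(t)-kt)}dt,\quad k\geq0.
\]
Outside small neighbourhoods of the zeros of $\alpha''$, van der Corput's lemma \cite[Chapter VIII]{Ste93} bounds the integral by $O(N^{-1/2})$, uniformly in $k$. Hence $\|U^Ny\|_\infty\to0$. Since $\|U^Ny\|_2=\|y\|_2$ and $p>2$, we get $U^Ny\to0$ in $X$. So $\phi(B)$ is mixing by Kitai's criterion \cite[Theorem 3.4]{GrPe11}.

As (i) clearly implies (ii), it remains to show that (ii) fails when (iii) does. If $\phi=cz^k$ with $|c|=1$, all orbits tend to zero. Otherwise, let $\psi$ be the one of $\phi$ and $1/\phi$ that maps $\D$ into $\D$. It is analytic on a neighbourhood of $\overline\D$, and $1-|\psi|^2$ is real analytic on $\T$ and not identically zero. So there is a polynomial $P\neq0$, with all its zeros on $\T$, such that $|P|\leq(1-|\psi|)^2$ on $\T$. Then $\psi^NP$ and its derivative tend to zero in $L^2(\T)$. The coefficient sequence of $\psi^NP$ therefore tends to zero in $\ell^1\subset X^*$.

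Suppose that $\phi(B)^{N_j}x\to y$. For the bilinear pairing we have $\langle\phi(B)x,f\rangle=\langle x,\phi f\rangle$. If $\psi=\phi$, then for all $k\geq0$
\[
\langle y,z^kP\rangle=\lim_j\langle x,z^k\psi^{N_j}P\rangle=0,
\]
that is, $P(B)y=0$. If $\psi=1/\phi$, then
\[
\langle x,z^kP\rangle=\langle\phi(B)^{N_j}x,z^k\psi^{N_j}P\rangle\to0,
\]
that is, $P(B)x=0$. But $B$ has no unimodular eigenvalue on $X$, so $P(B)$ is injective. In both cases $y=0$.
\end{proof}

\end{document}
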